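\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb,fullpage,array,tabularx,float,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{conj}{Conjecture}[section]
\newtheorem{problem}{Problem}[section]
\newtheorem{obs}{Observation}[section]
\newcommand{\one}{\mathbf{1}}

\title{Disconnecting strongly regular graphs into non-singleton components: a solution of a problem of Cioab\u{a}, Kim and Koolen}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1996, Brouwer conjectured that at least $2k-\lambda-2$ vertices must be deleted to disconnect a strongly regular graph with parameters $(v,k,\lambda,\mu)$ into non-singleton components. In 2012, Cioab\u{a}, Kim and Koolen found counterexamples with $\lambda\ge k/2$ and asked whether the conjecture holds when $\lambda<k/2$. We settle this problem. For $\lambda<k/2$, we prove that the conjecture holds if $\lambda+\mu<k$, and that it never fails by more than one vertex. We construct infinitely many graphs in this range for which it does fail, starting with one on $120$ vertices. We also obtain bounds for larger $\lambda$, which are sharp for the symplectic graphs.
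\end{abstract}

\section{Introduction}

We consider only finite undirected graphs without loops or multiple edges. A non-complete graph $G$ on $v$ vertices is \emph{strongly regular} with parameters $(v,k,\lambda,\mu)$ if it is $k$-regular, adjacent vertices have $\lambda$ common neighbors, and distinct non-adjacent vertices have $\mu$ common neighbors. All our strongly regular graphs are connected, that is, $\mu\ge1$. A set $S\subseteq V(G)$ is a \emph{restricted cut} if $G-S$ is disconnected and each of its components has at least two vertices.

In 1985, Brouwer and Mesner \cite{BM} proved that a strongly regular graph has vertex-connectivity $k$, and that its disconnecting sets of size $k$ are neighborhoods of vertices. Brouwer and Koolen \cite{BK} extended this to distance-regular graphs of valency at least three. The next question is how large a cut must be if it is not allowed to isolate a vertex. An edge has $2k-\lambda-2$ neighbors, and in 1996 Brouwer \cite{Brouwer} suggested that one cannot do better.

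\begin{conj}\label{conj}
If $S$ is a restricted cut of a strongly regular graph with parameters $(v,k,\lambda,\mu)$, then
\begin{equation}\label{eq:brouwer}
|S|\ge 2k-\lambda-2.
\end{equation}
\end{conj}

Cioab\u{a}, Kim and Koolen \cite{CKK} confirmed \eqref{eq:brouwer} for several families, among them the conference graphs and the lattice graphs. They also showed that it is false in general. Their counterexamples include the triangular graphs, the symplectic graphs, and two families defined by quadrics over $\mathbb F_2$. All of these have $\lambda\ge k/2$, and the following problem was left open.

\begin{problem}[\cite{CKK}, see also \cite{CKL}]\label{prob}
Is Conjecture~\ref{conj} true for every strongly regular graph with $\lambda<k/2$?
\end{problem}

The closest earlier result is due to Cioab\u{a}, Koolen and Li \cite{CKL}, who proved \eqref{eq:brouwer} when $\max(\lambda,\mu)\le k/4$. They also treated many Latin square graphs and block graphs of Steiner systems.

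Our first two theorems solve Problem~\ref{prob}. The first shows that there is only one way in which \eqref{eq:brouwer} can fail for $\lambda<k/2$.

\begin{theorem}\label{thm:main}
Let $G$ be a strongly regular graph with $\lambda\le k/2$, and let $S$ be a restricted cut of $G$. Then
\[
|S|\ge 2k-\lambda-3.
\]
If $\lambda<k/2$ and equality holds, then $\lambda+\mu\ge k$, and all components of $G-S$, with at most one exception, are paths on three vertices. Consequently, Conjecture~\ref{conj} is true whenever $\lambda+\max(\lambda,\mu)<k$.
\end{theorem}

The second shows that this failure occurs, so the answer to Problem~\ref{prob} is negative.

\begin{theorem}\label{thm:example}
For every power of two $h\ge8$, there is a strongly regular graph with parameters
\[
\Bigl(2h^2-h,\ h^2-1,\ \tfrac12h^2-2,\ \tfrac12h(h+1)\Bigr),
\]
and hence with $k=2\lambda+3$, that has a restricted cut of size $2k-\lambda-3$. There are also strongly regular graphs with a restricted cut of size $2k-\lambda-3$ for which $k-2\lambda$ is arbitrarily large.
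\end{theorem}

The ratio $\lambda/k=1/2$ is the first in a sequence of thresholds.

\begin{theorem}\label{thm:threshold}
Let $t\ge2$ be an integer and let $0\le\gamma<1-1/t$. In all but finitely many strongly regular graphs with $\lambda\le\gamma k$, every restricted cut satisfies
\[
|S|\ge 2k-\lambda-t.
\]
If $t$ is a prime power, this statement is false for $\gamma=1-1/t$.
\end{theorem}

Our starting point is the idea that Cioab\u{a}, Jayarajan, Kannan and Roy \cite{CJKR} used to prove Kolokolnikov's conjecture on algebraic connectivity. A suitably shifted Laplacian has only one negative eigenvalue, so two sets with no edges between them cannot both have a small edge boundary. This is then played against a count of common neighbors. We apply the idea with Perron vectors in place of characteristic vectors. The count then gives a bound on $|S|$ from which $\mu$ cancels. Interlacing and Smith's classification were already used for connectivity in \cite{BM}, and the second moment count below is a weighted form of a standard one. No computer search or table of parameters is needed.

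Section~\ref{sec:tools} fixes notation and states the known results that we use. Section~\ref{sec:outline} describes the plan of the proof, and Section~\ref{sec:obs} contains the basic inequalities. The three theorems are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:final} gives some remarks. The Appendix describes the example on $120$ vertices in coordinates.

\section{Notations and Tools}\label{sec:tools}

We write $u\sim w$ for adjacency, and $N[u]$ for the set consisting of $u$ and its neighbors. For $X\subseteq V(G)$, put $N[X]=\bigcup_{u\in X}N[u]$. Let $A$ be the adjacency matrix of $G$, let $A_X$ be that of the induced subgraph $G[X]$, and let $\rho(X)$ be the largest eigenvalue of $A_X$. Recall that $\rho(X)$ is at least the average degree of any subgraph of $G[X]$. If $G[X]$ is connected, its \emph{Perron vector} is the positive eigenvector for $\rho(X)$ whose entries sum to $1$. Vectors on $X$ are extended by zero to $V(G)$. The all-ones vector and matrix are $\one$ and $J$.

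The following facts can be found in \cite[Chapter 9]{BH}. A strongly regular graph satisfies
\begin{equation}\label{eq:A2}
A^2=(k-\mu)I+(\lambda-\mu)A+\mu J.
\end{equation}
The eigenvalue $k$ is simple. The other eigenvalues, $r\ge0$ and $-m<-1$, are the roots of
\begin{equation}\label{eq:g}
g(y)=k-\mu+(\lambda-\mu)y-y^2=(r-y)(y+m).
\end{equation}
Evaluating $g$ at $0$ and $-1$ gives
\begin{equation}\label{eq:rm}
k-\mu=rm,\qquad k-\lambda-1=(r+1)(m-1).
\end{equation}
Either $r$ and $m$ are integers, or $G$ is a \emph{conference graph}, in which case
\begin{equation}\label{eq:conf}
(v,k,\lambda,\mu)=(4\mu+1,2\mu,\mu-1,\mu),\qquad m=r+1,\qquad \mu=r(r+1).
\end{equation}
We have $r=0$ exactly when $G$ is complete multipartite. If $r>0$, then the complement of $G$ is a connected strongly regular graph with smallest eigenvalue $-(r+1)$.

Define
\[
b=k-\lambda-1,\qquad q=\frac{k}{k-\lambda}.
\]
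Thus $q\ge1$, and $q\le2$ if and only if $\lambda\le k/2$. From $k=q(b+1)$ and $\lambda=(q-1)(b+1)$, we get
\begin{equation}\label{eq:q}
k-q=qb,\qquad k+\lambda q-q^2=q^2b,\qquad (q+1)b=2k-\lambda-1-q.
\end{equation}

\begin{theorem}[Smith \cite{Smith}, see also {\cite[Section 3.1]{BH}}]\label{thm:smith}
A connected graph with largest eigenvalue less than $2$ is either a path, or a tree formed by three paths with a common end vertex, of lengths $(1,1,\ell)$ with $\ell\ge1$ or $(1,2,\ell)$ with $2\le\ell\le4$.
\end{theorem}

A Steiner system $S(2,K,N)$ is a family of $K$-subsets (blocks) of a set of $N$ points, such that any two points lie in exactly one block. Each point lies in $R=(N-1)/(K-1)$ blocks. In the \emph{block graph}, two blocks are adjacent when they meet. When it is not complete, this graph is strongly regular with
\begin{equation}\label{eq:steiner}
v=NR/K,\qquad k=K(R-1),\qquad\lambda=R-2+(K-1)^2,\qquad\mu=K^2.
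\end{equation}
The next result is needed only for Theorem~\ref{thm:threshold}.

\begin{theorem}[Neumaier \cite{Neumaier}]\label{thm:neumaier}
Fix an integer $m\ge2$. With finitely many exceptions, a strongly regular graph with smallest eigenvalue $-m$ is a complete multipartite graph, the block graph of an $S(2,m,N)$, or a Latin square graph with $v=n^2$, $k=m(n-1)$ and $\lambda=n-2+(m-1)(m-2)$ for some $n$.
\end{theorem}

\section{Outline of the proof}\label{sec:outline}

Let $S$ be a restricted cut. We identify a component of $G-S$ with its vertex set $X$, and call it \emph{light} if $\rho(X)\le r$. We first show that at most one component is not light. We then bound $|S|$ from below by studying a single light component $X$. For $\lambda\le k/2$, the cases are listed in Table~\ref{tab:cases}.

\begin{table}[H]
\centering
\small
\renewcommand{\arraystretch}{1.5}
\begin{tabularx}{\textwidth}{|c|>{\raggedright\arraybackslash}X|l|c|}
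\hline
\textbf{No.} & \textbf{Case} & \textbf{Lower bound on $|S|$} & \textbf{Proof}\\
\hline
1 & $\rho(X)\ge2$ & $2k-\lambda-1-q$ & Lemma~\ref{lem:large}\\
\hline
2(a) & $\rho(X)<2$, $|X|=2$ & $2k-\lambda-2$ & Observation~\ref{obs:edge}\\
\hline
2(b) & $\rho(X)<2$, $|X|=3$ & $2k-\lambda-3+\max(0,k-\lambda-\mu)$ & Lemma~\ref{lem:three}\\
\hline
2(c) & $\rho(X)<2$, $|X|\ge4$ & $2k-\lambda-2$ & Lemma~\ref{lem:four}\\
\hline
\end{tabularx}
\caption{The cases in the proof of Theorem~\ref{thm:main}.}
\label{tab:cases}
\end{table}

When $\lambda<k/2$, only Case 2(b) leaves room for a counterexample. It requires an induced path on three vertices whose two edges have the same closed neighborhood. We build such a path into a classical construction to prove Theorem~\ref{thm:example}. For Theorem~\ref{thm:threshold}, a bound on $|X|$ takes the place of Smith's theorem.

\section{Observations}\label{sec:obs}

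From now on, except in Subsection~\ref{sec:construction}, $G$ is a strongly regular graph with a restricted cut $S$, and $s=|S|$.

The first observation is the weighted form of the principle used in \cite{CJKR}. The algebraic connectivity of $G$ is $k-r$, and shifting the Laplacian $kI-A$ by this amount gives $rI-A$.

\begin{obs}\label{obs:light}
At most one component of $G-S$ is not light. Moreover, $r\ge1$ and $m\ge2$.
\end{obs}

\begin{proof}
Suppose that two components $X$ and $Y$ are not light, and let $\xi$ and $\eta$ be their Perron vectors. Then $\xi^T(rI-A)\xi<0$ and $\eta^T(rI-A)\eta<0$. Since $X$ and $Y$ are disjoint and no edge joins them, $\xi^T(rI-A)\eta=0$. Hence $rI-A$ is negative definite on a plane. This is impossible, as it has exactly one negative eigenvalue.

In particular, a light component exists. It contains an edge, so $r\ge1$. Finally, $m$ is either an integer greater than $1$ or equal to $r+1$, so $m\ge2$.
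\end{proof}

\begin{obs}\label{obs:edge}
Every component $X$ of $G-S$ satisfies $s\ge2k-\lambda-|X|$.
\end{obs}

\begin{proof}
If $uw$ is an edge of $G[X]$, then $N[u]\cup N[w]$ has $2k-\lambda$ vertices and lies in $X\cup S$.
\end{proof}

\begin{obs}\label{obs:moment}
Let $X$ be a component of $G-S$, and let $\xi$ be a vector on $X$ with $\one^T\xi=1$. Then
\[
\bigl(k-\one^TA_X\xi\bigr)^2\le s\bigl(\mu+\xi^Tg(A_X)\xi\bigr).
\]
\end{obs}

\begin{proof}
The vector $A\xi$ agrees with $A_X\xi$ on $X$ and vanishes outside $X\cup S$. Its entries sum to $k$. Using \eqref{eq:A2}, we obtain
\begin{align*}
\sum_{u\in S}(A\xi)_u&=k-\one^TA_X\xi,\\
\sum_{u\in S}(A\xi)_u^2&=\xi^TA^2\xi-\xi^TA_X^2\xi=\mu+\xi^Tg(A_X)\xi.
\end{align*}
Now apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{obs}\label{obs:perron}
Let $X$ be a light component and let $\rho=\rho(X)$. Then $k+\lambda\rho-\rho^2>0$ and
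\[
s\ge\frac{(\rho+1)(k-\rho)^2}{k+\lambda\rho-\rho^2}.
\]
\end{obs}

\begin{proof}
Let $\xi$ be the Perron vector of $X$. For each $u\in X$,
\[
(\rho+1)\xi_u=\sum_{w\in N[u]\cap X}\xi_w\le1.
\]
Therefore $\xi^T\xi\le\max_u\xi_u\le1/(\rho+1)$. Since $X$ is light, \eqref{eq:g} gives $g(\rho)\ge0$. By Observation~\ref{obs:moment},
\[
(k-\rho)^2\le s\bigl(\mu+g(\rho)\,\xi^T\xi\bigr)\le s\cdot\frac{(\rho+1)\mu+g(\rho)}{\rho+1}.
\]
The last numerator is positive, and it equals $k+\lambda\rho-\rho^2$.
\end{proof}

\begin{obs}\label{obs:uniform}
If a component $X$ of $G-S$ has average degree $\alpha$, then
\[
(k-\alpha)^2\le s\Bigl(\mu+\frac{g(\alpha)}{|X|}\Bigr).
\]
\end{obs}

\begin{proof}
Let $\xi$ have all its entries on $X$ equal to $1/|X|$. Then $\one^TA_X\xi=\alpha$, $\xi^T\xi=1/|X|$ and $\xi^TA_X\xi=\alpha/|X|$. The squares of the degrees in $G[X]$ sum to at least $\alpha^2|X|$, so $\xi^TA_X^2\xi\ge\alpha^2/|X|$. Hence $\xi^Tg(A_X)\xi\le g(\alpha)/|X|$, and Observation~\ref{obs:moment} applies.
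\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

Subsections~\ref{sec:large} and~\ref{sec:small} prove Theorem~\ref{thm:main}. Subsection~\ref{sec:construction} proves Theorem~\ref{thm:example}, and Subsection~\ref{sec:general} proves Theorem~\ref{thm:threshold}.

\subsection{The light component has large spectral radius}\label{sec:large}

\begin{lemma}\label{lem:large}
Suppose that $m\ge q$. If $G-S$ has a light component $X$ with $\rho(X)\ge q$, then
\[
s\ge 2k-\lambda-1-q.
\]
\end{lemma}

\begin{proof}
Write $\rho=\rho(X)=q+f$ with $f\ge0$, and put $Q=k+\lambda\rho-\rho^2$. By \eqref{eq:q} and $\lambda=(q-1)(b+1)$,
\[
k-\rho=qb-f,\qquad Q=q^2b+f\bigl((q-1)b-q-1\bigr)-f^2.
\]
Expanding in powers of $f$, we find
\begin{align*}
(\rho+1)(k-\rho)^2-(q+1)bQ
&=f\bigl(b^2-(q^2-1)b\bigr)+f^2\bigl(q+1-(q-1)b\bigr)+f^3\\
&=fb\bigl(b-(\rho+1)(q-1)\bigr)+f^2(\rho+1).
\end{align*}
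Since $r\ge\rho$ and $m\ge q$, equation \eqref{eq:rm} gives
\[
b=(r+1)(m-1)\ge(\rho+1)(q-1).
\]
Thus $(\rho+1)(k-\rho)^2\ge(q+1)bQ$. Observation~\ref{obs:perron} now yields $s\ge(q+1)b=2k-\lambda-1-q$.
\end{proof}

\subsection{The light component has spectral radius less than $2$}\label{sec:small}

\begin{lemma}\label{lem:three}
If a component $X$ of $G-S$ is a path on three vertices, then
\[
s\ge2k-\lambda-3+\max(0,k-\lambda-\mu).
\]
\end{lemma}

\begin{proof}
Observation~\ref{obs:edge} gives $s\ge2k-\lambda-3$. The closed neighborhoods of two distinct vertices share $\lambda+2$ vertices if the two are adjacent, and $\mu$ vertices otherwise. The middle vertex of the path lies in all three closed neighborhoods. By inclusion and exclusion,
\[
s+3\ge|N[X]|\ge3(k+1)-2(\lambda+2)-\mu+1=(2k-\lambda)+(k-\lambda-\mu).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:four}
Let $\lambda\le k/2$. If $G-S$ has a light component $X$ with $\rho(X)<2$ and $|X|\ge4$, then $s\ge2k-\lambda-2$.
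\end{lemma}

\begin{proof}
By Theorem~\ref{thm:smith}, $G[X]$ is a tree.

\medskip\noindent
\textbf{Claim 1:} There is a set $Z\subseteq X$ of four vertices that induces a tree and has at most one neighbor in $X\setminus Z$.

If $G[X]$ is a path, take its first four vertices. If it is of type $(1,1,\ell)$, take the vertex of degree $3$ and its three neighbors. If it is of type $(1,2,\ell)$, take the vertex of degree $3$ together with the first two arms. This proves Claim 1.

\medskip\noindent
\textbf{Claim 2:} $2k-3\mu\ge4$.

The average degree of $G[Z]$ is $3/2$, so $r\ge\rho(X)\ge3/2$. If $G$ is a conference graph, then by \eqref{eq:conf} the integer $2k-3\mu=\mu=r(r+1)$ is at least $15/4$, and we are done. Otherwise $r$ is an integer, so $r\ge2$. Since $\lambda\le k/2$, equation \eqref{eq:rm} gives $k\le2(k-\lambda)=2(rm+m-r)$. Hence
\[
2k-3\mu=3rm-k\ge(r-2)m+2r\ge4.
\]
This proves Claim 2.

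\medskip
Let $U=N[Z]$, and let $j\in\{0,1\}$ be the number of vertices of $X\setminus Z$ in $U$. For $u\in U$, define $c(u)=|N[u]\cap Z|$. The set $Z$ contains three adjacent pairs and three non-adjacent pairs, so
\[
\sum_{u\in U}c(u)=4(k+1),\qquad\sum_{u\in U}c(u)\bigl(c(u)-1\bigr)=6(\lambda+2)+6\mu.
\]
The polynomial $(c-2)(c-3)=c(c-1)-4c+6$ is nonnegative at every integer. Since $G[X]$ is a tree, a vertex $u$ of $X\setminus Z$ in $U$ has $c(u)=1$, where the polynomial takes the value $2$. Summing over $U$ gives
\[
6(\lambda+2)+6\mu-16(k+1)+6|U|\ge2j.
\]
By Claim 2, it follows that
\[
|U|\ge2k-\lambda+\frac{2k-3\mu+2+j}{3}\ge2k-\lambda+2+\frac j3.
\]
As $|U|$ is an integer and $j\in\{0,1\}$, we get $|U|\ge2k-\lambda+2+j$. Exactly $4+j$ vertices of $U$ lie in $X$, and the others lie in $S$. Therefore $s\ge2k-\lambda-2$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
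By Observation~\ref{obs:light}, we have $q\le2\le m$, and $G-S$ has a light component. Let $X$ be any such component.

If $\rho(X)\ge2$, then Lemma~\ref{lem:large} gives $s\ge2k-\lambda-1-q\ge2k-\lambda-3$, and the last inequality is strict when $\lambda<k/2$. If $\rho(X)<2$ and $|X|\ne3$, then $s\ge2k-\lambda-2$ by Observation~\ref{obs:edge} or Lemma~\ref{lem:four}. In the remaining case $X$ is a path on three vertices, and Lemma~\ref{lem:three} applies. Thus $s\ge2k-\lambda-3$ in every case.

Suppose that $\lambda<k/2$ and $s=2k-\lambda-3$. Then only the last case can occur, and Lemma~\ref{lem:three} forces $\lambda+\mu\ge k$. This holds for every light component, and at most one component is not light.
\end{proof}

\subsection{A path on three vertices can be cut off}\label{sec:construction}

We use the construction of Goethals and Seidel \cite{GS}, which combines a Steiner system with Hadamard matrices, in the vector form of \cite{FMT}. As in the constructions of Wallis \cite{Wallis} and Fon-Der-Flaass \cite{FDF}, the choices at different points are independent. What we add is a particular choice that produces a small cut.

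\begin{lemma}\label{lem:construction}
Let $h=2^n\ge8$, $K\ge3$ and $N=(K-1)(h-1)+1$. Put $r=h/2-1$ and $m=(K-1)h/2+1$. If an $S(2,K,N)$ exists, then there is a strongly regular graph with
\[
v=Nh,\qquad k=(h-1)m,\qquad\lambda=r(m+1),\qquad\mu=(r+1)m
\]
that has a restricted cut of size $2k-\lambda-3$.
\end{lemma}

\begin{proof}
Fix a block $B_0$ and three points $p_0,p_1,p_2$ on it. Every point lies in $h-1$ blocks. For each point $p$, choose a bijection $B\mapsto\varphi_{p,B}$ from the blocks through $p$ to the nonzero linear functionals on $\mathbb F_2^n$. If $p\notin B_0$, then the blocks $pp_0$, $pp_1$, $pp_2$ joining $p$ to the three fixed points are distinct, and we choose the bijection so that
\begin{equation}\label{eq:sum}
\varphi_{p,pp_0}+\varphi_{p,pp_1}+\varphi_{p,pp_2}=0.
\end{equation}
Set $\varepsilon_{p_0,B_0}=-1$, and set $\varepsilon_{p,B}=1$ for all other incident pairs.

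The vertices of $G$ are the pairs $(p,x)$, where $p$ is a point and $x\in\mathbb F_2^n$. Let $F$ be the real matrix, with rows indexed by blocks and columns by vertices, given by
\[
F_{B,(p,x)}=
\begin{cases}
\varepsilon_{p,B}\,(-1)^{\varphi_{p,B}(x)},&\text{if }p\in B,\\
0,&\text{otherwise.}
\end{cases}
\]
Every column has squared norm $h-1$. Distinct columns with the same point have inner product $-1$, because $\sum_{\varphi\ne0}(-1)^{\varphi(x)}=-1$ for $x\ne0$. Columns with different points have inner product $\pm1$, because their supports share exactly one block. Two vertices are declared adjacent when their columns have inner product $-1$. In particular, the vertices with a given point form a clique.

\medskip\noindent
\textbf{Claim 1:} $G$ is strongly regular with the stated parameters.

The Gram matrix of the columns is
\[
M=F^TF=(h-2)I+J-2A.
\]
Each row of $F$ has sum $0$ and squared norm $Kh$. Distinct rows are orthogonal, since two blocks share at most one point and receive different functionals there. Hence $M\one=0$ and $M^2=KhM$.

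The first equation shows that $G$ is regular of valency $k=(v+h-2)/2=(h-1)m$. The second shows that every eigenvalue of $A$ on $\one^\perp$ is $(h-2)/2=r$ or $(h-2-Kh)/2=-m$. Thus $(A-rI)(A+mI)$ is a multiple of $J$. Comparing entries, we see that $G$ is strongly regular with $\mu=k-rm=(r+1)m$ and $\lambda=\mu+r-m=r(m+1)$. This proves Claim 1.

\medskip
Let $z_i=(p_i,0)$, $X=\{z_0,z_1,z_2\}$ and $Y=V(G)\setminus N[X]$. In the row $B_0$, the columns $z_0,z_1,z_2$ have entries $-1,1,1$. So $X$ induces the path $z_1z_0z_2$.

\medskip\noindent
\textbf{Claim 2:} $Y$ can be partitioned into $N-K$ cliques of size $h/4$.

Consider a vertex $(p,x)$. If $p=p_i$, it lies in $N[z_i]$. If $p$ is another point of $B_0$, its inner products with $z_0$ and $z_1$ have opposite signs, so it is adjacent to one of them. If $p\notin B_0$, its inner product with $z_i$ is $(-1)^{\varphi_{p,pp_i}(x)}$. In that case it belongs to $Y$ exactly when the three functionals in \eqref{eq:sum} vanish at $x$. These functionals span a space of dimension two, so there are $h/4$ such vectors $x$. This proves Claim 2.

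\medskip
Since $h/4\ge2$, the graph $G[Y]$ has no isolated vertex. Hence $S=N[X]\setminus X$ is a restricted cut. We have
\[
|Y|=\frac{(K-1)(h-2)h}{4}=r(m-1)=\lambda-2r,\qquad v=2k-2r.
\]
Therefore $|S|=v-3-|Y|=2k-\lambda-3$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:example}}]
The graph in Lemma~\ref{lem:construction} has
\[
k-2\lambda=m-2r=\tfrac12(K-3)h+3.
\]
The points and lines of the projective space $PG(n,2)$ form an $S(2,3,2h-1)$. Taking $K=3$ gives the first assertion.

Hanani \cite{Hanani} proved that an $S(2,5,N)$ exists for every $N\ge5$ with $N\equiv1$ or $5\pmod{20}$. If $h$ is a power of $16$, then $N=4h-3\equiv1\pmod{20}$. Taking $K=5$ gives graphs with $k-2\lambda=h+3$.
\end{proof}

\subsection{Larger values of $\lambda$}\label{sec:general}

We return to an arbitrary strongly regular graph with a restricted cut of size $s$. Theorem~\ref{thm:threshold} will follow from the explicit bounds below.

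\begin{theorem}\label{thm:explicit}
Suppose that $m\ge q$.
\begin{enumerate}
\item[(i)] If $\mu\le\lambda$, then $s\ge2k-\lambda-1-q$.
\item[(ii)] If $r>q$, then $s\ge2k-\lambda-1-q-\dfrac{q^2-1}{r-q}$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $s<2k-\lambda-1-q=(q+1)b$. Let $X$ be a light component, with average degree $\alpha$. By Observation~\ref{obs:edge}, $|X|>q+1$. By Lemma~\ref{lem:large}, $1\le\alpha\le\rho(X)<q$. Also $g(\alpha)\ge0$, since $\alpha\le r$.

Put $e=q-\alpha>0$, so that $k-\alpha=qb+e$. Observation~\ref{obs:uniform} gives
\[
q^2b^2+2qbe<(k-\alpha)^2<(q+1)b\Bigl(\mu+\frac{g(\alpha)}{|X|}\Bigr).
\]
By \eqref{eq:g} and \eqref{eq:q}, we have $q^2b=(q+1)\mu+g(q)$. Dividing by $b$, we obtain
\begin{equation}\label{eq:size}
g(q)+2qe<\frac{q+1}{|X|}\,g(\alpha).
\end{equation}

(i) If $\mu\le\lambda$, then
\[
g(\alpha)-g(q)=e(q+\alpha+\mu-\lambda)<2qe.
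\]
So the left side of \eqref{eq:size} exceeds $g(\alpha)$, while the right side is at most $g(\alpha)$. This is a contradiction.

(ii) If $r>q$, then $g(q)>0$, and \eqref{eq:size} gives
\[
|X|<(q+1)\frac{(r-\alpha)(m+\alpha)}{(r-q)(m+q)}\le(q+1)\frac{r-1}{r-q}=q+1+\frac{q^2-1}{r-q}.
\]
The bound now follows from Observation~\ref{obs:edge}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:threshold}}]
Put $c=1/(1-\gamma)$, so that $1\le c<t$. Let $\mathcal G$ be the class of strongly regular graphs that have a restricted cut and satisfy $\lambda\le\gamma k$, that is, $q\le c$. A graph in $\mathcal G$ is connected and has $r\ge1$, so neither it nor its complement is complete multipartite.

\medskip\noindent
\textbf{Claim 1:} Only finitely many graphs in $\mathcal G$ have $m<q$.

Such a graph has $2\le m<q\le c$, and so $\lambda>k/2$. It is therefore not a conference graph, and $m$ is one of finitely many integers. For fixed $m\ge3$, the block graphs and Latin square graphs in Theorem~\ref{thm:neumaier} have $\lambda/k\to1/m$ as $v\to\infty$. For $m=2$, they all have $\lambda\le k/2$. Hence only finitely many of them have $\lambda>k/2$, which proves Claim 1.

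\medskip\noindent
\textbf{Claim 2:} For each $r_0$, only finitely many graphs in $\mathcal G$ have $r\le r_0$.

For conference graphs this follows from \eqref{eq:conf}. Otherwise, apply Theorem~\ref{thm:neumaier} to the complement, whose smallest eigenvalue is $-(r+1)$. For fixed $r$, the block graphs and Latin square graphs have valency $o(v)$. Their complements have $v-k=o(v)$. Since $2k-\lambda\le v$, they satisfy $q\ge k/(v-k)\to\infty$. Only finitely many of them lie in $\mathcal G$, which proves Claim 2.

\medskip
Choose $r_0>c$ with $(c^2-1)/(r_0-c)<t-c$. By the two claims, all but finitely many graphs in $\mathcal G$ have $m\ge q$ and $r>r_0$. For these graphs, Theorem~\ref{thm:explicit}(ii) gives $s>2k-\lambda-1-t$. Hence $s\ge2k-\lambda-t$.

For the last assertion, we recall the symplectic example from \cite{CKK}. Let $t$ be a prime power and let $n\ge2$. Join two points of $PG(2n-1,t)$ when they are not orthogonal under a fixed nondegenerate alternating form. This graph is strongly regular with $k=t^{2n-1}$ and $\lambda=\mu=(1-1/t)k$. Let $X$ be the line through two adjacent points. The sets $X$ and $X^\perp$ are disjoint, and no edge joins them. Both subspaces are nondegenerate, so neither induces an isolated vertex. The remaining points form a restricted cut of size
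\[
t^{2n-1}+t^{2n-2}-(t+1)=2k-\lambda-t-1.\qedhere
\]
\end{proof}

\section{Final remarks}\label{sec:final}

We have shown that $\lambda<k/2$ does not imply Brouwer's inequality, but that the two conditions $2\lambda<k$ and $\lambda+\mu<k$ together do. Neither can be dropped. The triangular graphs $T(n)$ with $n\ge7$ satisfy the second condition and violate \eqref{eq:brouwer}, by \cite{CKK}. The graphs of Theorem~\ref{thm:example} satisfy the first condition and violate \eqref{eq:brouwer}.

The two conditions are easy to check in families. For example, \eqref{eq:steiner} gives
\[
k-2\lambda=(K-2)(R-2K-1),\qquad k-\lambda-\mu=(K-1)(R-2K-1).
\]
So Conjecture~\ref{conj} holds for the block graph of every Steiner system with $K\ge3$ and $R\ge2K+2$.

The symplectic graphs have $\lambda=\mu$ and $m=t^{n-1}\ge t=q$, and they attain the bound in Theorem~\ref{thm:explicit}(i). Thus the size of their smallest restricted cut, found in \cite{CKK}, is a lower bound for every graph with the same parameters. Theorem~\ref{thm:example} shows that the hypothesis $\mu\le\lambda$ cannot be removed from Theorem~\ref{thm:explicit}(i). We do not know whether there is an absolute constant $C$ such that $|S|\ge2k-\lambda-Cq$ for every restricted cut of every strongly regular graph.

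\begin{thebibliography}{99}

\bibitem{Brouwer}
A.~E. Brouwer, \emph{Spectrum and connectivity of graphs}, CWI Quarterly \textbf{9} (1996), 37--40.

\bibitem{BH}
A.~E. Brouwer and W.~H. Haemers, \emph{Spectra of Graphs}, Springer, New York, 2012.

\bibitem{BK}
A.~E. Brouwer and J.~H. Koolen, \emph{The vertex-connectivity of a distance-regular graph}, European J. Combin. \textbf{30} (2009), 668--673.

\bibitem{BM}
A.~E. Brouwer and D.~M. Mesner, \emph{The connectivity of strongly regular graphs}, European J. Combin. \textbf{6} (1985), 215--216.

\bibitem{CJKR}
S.~M. Cioab\u{a}, A.~Jayarajan, M.~Rajesh Kannan and R.~Roy, \emph{Maximizing the algebraic connectivity of graphs of given order and size: a proof of a conjecture of Kolokolnikov}, arXiv:2608.09879 (2026).

\bibitem{CKK}
S.~M. Cioab\u{a}, K.~Kim and J.~H. Koolen, \emph{On a conjecture of Brouwer involving the connectivity of strongly regular graphs}, J. Combin. Theory Ser. A \textbf{119} (2012), 904--922.

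\bibitem{CKL}
S.~M. Cioab\u{a}, J.~H. Koolen and W.~Li, \emph{Disconnecting strongly regular graphs}, European J. Combin. \textbf{38} (2014), 1--11.

\bibitem{FMT}
M.~Fickus, D.~G. Mixon and J.~C. Tremain, \emph{Steiner equiangular tight frames}, Linear Algebra Appl. \textbf{436} (2012), 1014--1027.

\bibitem{FDF}
D.~G. Fon-Der-Flaass, \emph{New prolific constructions of strongly regular graphs}, Adv. Geom. \textbf{2} (2002), 301--306.

\bibitem{GS}
J.-M. Goethals and J.~J. Seidel, \emph{Strongly regular graphs derived from combinatorial designs}, Canad. J. Math. \textbf{22} (1970), 597--614.

\bibitem{Hanani}
H.~Hanani, \emph{On balanced incomplete block designs with blocks having five elements}, J. Combin. Theory Ser. A \textbf{12} (1972), 184--201.

\bibitem{Neumaier}
A.~Neumaier, \emph{Strongly regular graphs with smallest eigenvalue $-m$}, Arch. Math. \textbf{33} (1979), 392--400.

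\bibitem{Smith}
J.~H. Smith, \emph{Some properties of the spectrum of a graph}, in: Combinatorial Structures and their Applications, Gordon and Breach, New York, 1970, 403--406.

\bibitem{Wallis}
W.~D. Wallis, \emph{Construction of strongly regular graphs using affine designs}, Bull. Austral. Math. Soc. \textbf{4} (1971), 41--49.

\end{thebibliography}

\appendix
\section{Appendix}

We write out the case $h=8$, $K=3$ of Lemma~\ref{lem:construction}. The points are the nonzero vectors of $\mathbb F_2^4$, and the blocks are the triples $\{p,p',p+p'\}$. At the point $p$, we use the space $p^\perp\cong\mathbb F_2^3$ and assign the functional $x\mapsto p'\cdot x$ to the block through $p'$. Let
\[
p_0=(1,1,0,0),\qquad p_1=(1,0,0,0),\qquad p_2=(0,1,0,0).
\]
Then \eqref{eq:sum} holds, because $p_0+p_1+p_2=0$.

The vertices are the $120$ pairs $(p,x)$ of vectors in $\mathbb F_2^4$ with $p\ne0$ and $p\cdot x=0$. Adjacency of distinct vertices $(p,x)$ and $(p',x')$ is given in Table~\ref{tab:adj}.

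\begin{table}[H]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l}
\hline
Points & The vertices are adjacent\\
\hline
$p=p'$ & always\\
$\{p,p'\}=\{p_0,p_1\}$ or $\{p_0,p_2\}$ & if and only if $p'\cdot x+p\cdot x'=0$\\
all other pairs & if and only if $p'\cdot x+p\cdot x'=1$\\
\hline
\end{tabular}
\caption{A strongly regular graph with parameters $(120,63,30,36)$.}
\label{tab:adj}
\end{table}

The set $X=\{(p_0,0),(p_1,0),(p_2,0)\}$ induces a path. The vertices outside $N[X]$ are the pairs $(p,x)$ with $p\notin\{p_0,p_1,p_2\}$ in which the first two coordinates of $x$ are zero. Each of the twelve choices of $p$ gives two such vertices, and these two are adjacent. Hence $N[X]\setminus X$ is a restricted cut of size
\[
120-3-24=93<94=2k-\lambda-2,
\]
although $\lambda=30<k/2$.

\end{document}
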